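\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}

\begin{document}

\title[Large alphabets]{Density Hales-Jewett and Moser numbers for large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_{n,k}$ and $c'_{n,k}$ be the largest sizes of subsets of $\{1,\ldots,k\}^n$ with no combinatorial line and no geometric line respectively. Both are at most $k^n-k^{n-1}$. Polymath proved an asymptotic lower bound on $c_{n,k}$ for fixed $k$, and computed both numbers for $k=3$ and $n\leq 6$.

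We prove a lower bound that is uniform in the two parameters:
$$c_{n,k}\geq c'_{n,k}\geq k^n-O\big(k^{n-1}\log k\,(\log\log n)^2\big).$$
Thus the number of points that must be deleted to destroy all lines is $k^{n-1+o(1)}$ throughout the range $n\leq\exp\exp(k^{o(1)})$. We also show that $c_{n,k}=c'_{n,k}=k^n-k^{n-1}$ for every $n$ and all sufficiently large $k$.
\end{abstract}

\maketitle

\section{Introduction}

Write $[k]:=\{1,\ldots,k\}$, and regard the elements of $[k]^n$ as words. Let $w$ be a word of length $n$ over $[k]\cup\{*\}$ containing at least one $*$, and let $w(i)$ be the result of substituting $i$ for each $*$. The set $\{w(i):i\in[k]\}$ is a \emph{combinatorial line}. If we also allow a second wildcard, for which $k+1-i$ is substituted, we obtain the \emph{geometric lines}. A set is \emph{line-free} if it contains no combinatorial line, and is a \emph{Moser set} if it contains no geometric line. The largest sizes of such sets in $[k]^n$ are the \emph{density Hales-Jewett number} $c_{n,k}$ and the \emph{Moser number} $c'_{n,k}$. As the cube is a disjoint union of $k^{n-1}$ combinatorial lines,
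\begin{equation}\label{trivial}
c'_{n,k}\leq c_{n,k}\leq k^n-k^{n-1}.
\end{equation}

Furstenberg and Katznelson \cite{fk} proved that $c_{n,k}=o(k^n)$ for fixed $k$. In the other direction, Polymath \cite[Theorem 1.3]{poly} used progression-free sets of Behrend-Rankin type \cite{behrend,rankin} to show that
\begin{equation}\label{polybound}
c_{n,k}\geq k^n\exp\big(-O_k((\log n)^{1/\lceil\log_2k\rceil})\big)
\end{equation}
for fixed $k\geq3$. Later constructions of corner-free sets, such as \cite{ls,hpsss}, sharpen the implied constant. These estimates are asymptotic in $n$, and do not tell us how close \eqref{trivial} is to the truth when $k$ is allowed to grow.

A uniform bound comes from applying the digit construction of Erd\H{o}s and Tur\'an \cite{et} to the sum of the letters of a word. Take a prime $k/2\leq p\leq k$ and the least $t$ with $p^t>n$. Add a random shift to the letter sum, and delete the word if one of the last $t$ digits in base $p$ equals $p-1$. This gives
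\begin{equation}\label{digits}
c_{n,k}\geq k^n-O\Big(k^{n-1}\Big(1+\frac{\log n}{\log k}\Big)\Big),
\end{equation}
which is useful for $n$ up to $k^{O(k)}$. Fox and Hunter \cite[Section 2]{fh} discuss this construction, and give sparse sets that meet every $k$-term progression robustly in intervals of length exponential in $k$.

Our main result replaces the logarithm of $n$ in \eqref{digits} by the square of a double logarithm, and applies to geometric lines as well.

\begin{theorem}[Uniform lower bound]\label{uniform}
There is an absolute constant $C$ such that for all $k\geq3$ and $n\geq16$,
$$c_{n,k}\geq c'_{n,k}\geq k^n-Ck^{n-1}\log k\,(\log\log n)^2.$$
\end{theorem}

This is proved in Section \ref{dhj-sec} for $c_{n,k}$ and in Section \ref{moser-sec} for $c'_{n,k}$. By \eqref{trivial}, the number of deleted points is optimal up to a factor $O(\log k\,(\log\log n)^2)$. In particular, if $k\to\infty$ and $\log\log n=k^{o(1)}$, then $k^n-c_{n,k}$ and $k^n-c'_{n,k}$ are both $k^{n-1+o(1)}$. For instance, when $n=2^{k^{100}}$ the bound \eqref{digits} says nothing, while Theorem \ref{uniform} gives a Moser set of density $1-O(k^{-1}\log^3k)$.

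We turn to exact values. Polymath \cite[Theorems 1.4 and 1.5]{poly} determined $c_{n,3}$ and $c'_{n,3}$ for $n\leq6$. In each dimension, we determine both numbers for all but finitely many $k$.

\begin{theorem}[Explicit values for large $k$]\label{exact}
For every $n\geq1$ there is $k_0(n)$ such that, for all $k\geq k_0(n)$, some subset of $[k]^n$ meets every geometric line exactly once. Consequently
$$c_{n,k}=c'_{n,k}=k^n-k^{n-1}.$$
\end{theorem}

The proof is in Section \ref{moser-sec} and uses a decomposition theorem of Keevash \cite{keevash2,keevash3}.

\begin{remark}
If $k$ has no small prime factors, equality in \eqref{trivial} is easy: one deletes the solutions of a linear congruence modulo $k$. The extremal sets for $c_{n,3}$ with $n\leq3$ in \cite{poly} are of this kind. The content of Theorem \ref{exact} is that no arithmetic condition on $k$ is needed. For even $k$ and $n\geq3$ no such congruence works, since its first two coefficients and their sum would all have to be odd.
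\end{remark}

Some lower bound on $k$ is necessary, as we show in Section \ref{upper-sec}.

\begin{proposition}[Range of equality]\label{range}
Let $n,k\geq2$. If $c_{n,k}=k^n-k^{n-1}$ then $k\geq n$, and for prime $k$ the converse holds. If $c'_{n,k}=k^n-k^{n-1}$ then $k\geq2^{n-1}$, and this equality holds for all primes $k\geq2^n$.
\end{proposition}

\begin{remark}
One would most like to know the order of $k^n-c_{n,k}$ and of $c_{n,k}$ for all $n$ and $k$, and we fall short of this. Theorem \ref{uniform} is non-trivial only for $\log\log n=O(\sqrt{k/\log k})$, so it does not improve \eqref{polybound} when $k$ is fixed and $n\to\infty$. We do not know whether the factor $\log k$ is needed, and we give no explicit value of $k_0(n)$.
\end{remark}

\subsection{Notation}

Logarithms are natural unless a base is shown. We write $\T:=\R/2\pi\Z$, and $e_1,e_2,\ldots$ for standard basis vectors. A map between alphabets acts on words letter by letter, leaving wildcards unchanged.

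Let $\delta_{n,k}$ be the largest $\delta$ for which there is a random line-free set $A\subset[k]^n$ with $\P(x\in A)\geq\delta$ for every word $x$. Taking expectations gives $c_{n,k}\geq\delta_{n,k}k^n$.

\section{Lower bounds for the density Hales-Jewett problem}\label{dhj-sec}

In this section we prove that
\begin{equation}\label{delta}
\delta_{n,k}\geq1-O\Big(\frac{\log k\,(\log\log n)^2}{k}\Big)\qquad(k\geq2,\ n\geq16).
\end{equation}
This is immediate from the following two propositions.

\begin{proposition}[A small alphabet]\label{small}
For every $n\geq16$ there is an integer $2\leq s=O(\log\log n)$ with $\delta_{n,s}\geq10^{-6}$.
\end{proposition}

\begin{proposition}[Enlarging the alphabet]\label{amplify}
If $s,k\geq2$ and $\delta_{n,s}\geq\delta>0$, then
$$\delta_{n,k}\geq1-\frac{50s^2\log k}{\delta k}.$$
\end{proposition}

\subsection{A small alphabet}

As in \cite{poly}, our set depends only on the number of occurrences of each letter. Put $u:=\lceil100\log\log n\rceil+u_0$, where $u_0$ is a sufficiently large absolute constant. Thus $u$ is large and $\log n\leq e^{u/100}$.

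We use the $s=2u+1$ letters $0,\pm e_1,\ldots,\pm e_u\in\Z^u$, and send each word to the sum of its letters. A combinatorial line with $d$ wildcards is sent onto a \emph{cross}
$$\{y\}\cup\{y\pm de_j:j\in[u]\},\qquad y\in\Z^u,\quad d\in[n].$$
It therefore suffices to find a random subset of $\Z^u$ that contains no cross, and contains each point with probability at least $10^{-6}$.

For a function $g$ on $\Z^u$ or $\T^u$, and $v$ in $\Z$ or $\T$ respectively, write
$$\Delta_vg(z):=\sum_{j=1}^u\big(g(z+ve_j)+g(z-ve_j)-2g(z)\big).$$
Following Behrend's idea \cite{behrend}, we take a thin level set of a function $F$ with $\Delta_dF$ large and positive. Our $F$ is a sum over exponentially many (in $u$) random frequencies, and the negative contributions to $\Delta_dF$ are concentrated on an exponentially small set. The idea of treating exponentially many coordinates at once by avoiding a rare pattern goes back to Grolmusz \cite{grolmusz}, and was applied to corners over $\mathbb{F}_2^n$ in \cite{acfn}.

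For $0\leq t\leq1$ and $z\in\T^u$, consider the Riesz product
$$R_t(z):=\prod_{j=1}^u(1+t\cos z_j),$$
and set
$$f(z):=\int_{1/100}^1R_t(z)\,\frac{dt}{t}.$$
Each $R_t$ is non-negative with mean $1$, so $f\geq0$ and $\E f=\log100<5$.

\begin{lemma}\label{laplace}
For all $v\in\T$ we have $\Delta_vf=2(1-\cos v)(R_{1/100}-R_1)$.
\end{lemma}

\begin{proof}
Since $\cos(z_j+v)+\cos(z_j-v)=2\cos v\cos z_j$,
$$\Delta_vR_t(z)=-2(1-\cos v)\sum_{j=1}^ut\cos z_j\prod_{i\neq j}(1+t\cos z_i).$$
The sum equals $t\,\partial_tR_t(z)$. Now integrate against $dt/t$.
\end{proof}

The function $f$ has a heavy tail, and the number of frequencies has to be chosen with this in mind.

\begin{lemma}\label{scale}
There are an integer $M$ and reals $T>0$ and $\mu$, with
$$e^{u/20}\leq M\leq e^{u/10}\qquad\text{and}\qquad M\geq uT/5000,$$
such that for independent uniform $z^{(1)},\ldots,z^{(M)}\in\T^u$,
$$\P\Big(\Big|\sum_{a=1}^Mf(z^{(a)})-\mu\Big|\leq T\Big)\geq\frac34.$$
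\end{lemma}

\begin{proof}
For $x\geq0$, summing two geometric series gives $\sum_T\min(x^2/T,T)\leq4x$, where $T$ runs over the powers of two. Hence $\sum_T\E\min(f^2/T,T)\leq20$. At least $u/25$ powers of two lie in $[e^{u/20},e^{u/12}]$, so one of them satisfies
$$\E\min(f^2/T^2,1)\leq\frac{500}{uT}.$$
Fix this $T$, and put $M:=\lfloor uT/4000\rfloor$ and $\mu:=M\,\E\min(f,T)$. The bounds on $M$ hold because $u$ is large.

We have $M\,\E\min(f^2/T^2,1)\leq1/8$. This shows that with probability at least $7/8$ no $f(z^{(a)})$ exceeds $T$. It also shows that $\sum_a\min(f(z^{(a)}),T)$ has variance at most $T^2/8$. The claim follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Take $M,T,\mu$ from Lemma \ref{scale}. Choose $\alpha_a\in\T$ and $\theta_a\in\T^u$ for $a\in[M]$ independently and uniformly, and define
$$F(y):=\sum_{a=1}^Mf(\alpha_ay+\theta_a)\qquad(y\in\Z^u).$$
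Call $y$ \emph{good} if $|F(y)-\mu|\leq T$ and $\Delta_dF(y)\geq M/2$ for every $d\in[n]$.

We claim that each $y$ is good with probability at least $1/2$. Put $z^{(a)}:=\alpha_ay+\theta_a$. By Lemma \ref{laplace},
\begin{equation}\label{two-sums}
\Delta_dF(y)\geq2\sum_a(1-\cos d\alpha_a)R_{1/100}(z^{(a)})-4\sum_aR_1(z^{(a)}).
\end{equation}
For fixed $d$, the pairs $(z^{(a)},d\alpha_a)$ are independent and uniform in $\T^{u+1}$. The terms of the first sum therefore have mean $1$, and they lie in $[0,2e^{u/100}]$. By Hoeffding's inequality, the probability that this sum is less than $M/2$ for some $d\in[n]$ is at most
$$n\exp(-Me^{-u/50}/8)\leq\exp(e^{u/100}-e^{3u/100}/8)\leq\frac18.$$
For the second sum, note that $\sqrt{1+\cos z}$ has mean $2\sqrt2/\pi<e^{-1/10}$ on $\T$. Thus
$$\E\Big(\sum_aR_1(z^{(a)})\Big)^{1/2}\leq M\,\E\sqrt{R_1}\leq Me^{-u/10}.$$
By Markov's inequality, the second sum exceeds $M/8$ with probability at most $\sqrt{8M}e^{-u/10}\leq1/8$. Outside these two events, \eqref{two-sums} gives $\Delta_dF(y)\geq M/2$ for all $d\in[n]$. Together with Lemma \ref{scale}, this proves the claim.

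Split $[\mu-T,\mu+T]$ into $10^5$ intervals of length $T/50000$, and choose one of them, $I$, uniformly and independently of $F$. Let $Y$ be the set of good $y$ with $F(y)\in I$. Each point lies in $Y$ with probability at least $\frac12\cdot10^{-5}$. If the centre $y$ of a cross lies in $Y$, then one of its $2u$ other points $y'$ satisfies
$$F(y')-F(y)\geq\frac{M}{4u}\geq\frac{T}{20000},$$
and so $y'\notin Y$. Thus $Y$ contains no cross.
\end{proof}

\subsection{Enlarging the alphabet}

We project the large alphabet to the small one in many random ways, and record for each word which of its projections lie in given line-free sets. The number of ways in which a line can look through these projections is independent of $n$, so a union bound is affordable. Randomised product constructions are used to a related end in \cite{fh}.

\begin{proof}[Proof of Proposition \ref{amplify}]
Put $m:=\lceil4s\delta^{-1}\log k\rceil$ and $\tau:=4sm/k$. Since $m\leq5s\delta^{-1}\log k$, it suffices to show that $\delta_{n,k}\geq1-10sm/k$. We may assume that $\tau\leq1$. Choose the following independently:
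\begin{itemize}
\item uniformly random maps $\pi_1,\ldots,\pi_m:[k]\to[s]$;
\item a set $H\subset\{0,1\}^m$ containing each element independently with probability $\tau$;
\item random line-free sets $A_1,\ldots,A_m\subset[s]^n$, each containing every given word with probability at least $\delta$.
\end{itemize}

A \emph{pattern} is a sequence $D=(D_1,\ldots,D_m)$ of proper subsets of $[s]$, at least $\delta m/2$ of which are non-empty. For $i\in[k]$ put
$$\omega_i(D):=\big(1_{\pi_l(i)\in D_l}\big)_{l=1}^m\in\{0,1\}^m.$$
For a fixed pattern these $k$ vectors are independent and have a common distribution $p$. Every $\omega\in\{0,1\}^m$ satisfies
$$p(\omega)\leq(1-1/s)^{\delta m/2}\leq1/k.$$
Since $1-e^{-x}\geq x/2$ on $[0,1]$, the probability that no $\omega_i(D)$ lies in $H$ is
$$\E(1-p(H))^k\leq\E e^{-kp(H)}=\prod_\omega\big(1-\tau(1-e^{-kp(\omega)})\big)\leq e^{-\tau k/2}=e^{-2sm}.$$
Let $\mathcal G$ be the event that for every pattern $D$, some $\omega_i(D)$ lies in $H$. There are at most $2^{sm}$ patterns, so $\P(\mathcal G)\geq1/2$.

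The \emph{signature} of $x\in[k]^n$ is the vector $(1_{\pi_l(x)\in A_l})_{l=1}^m$. Let $B$ be the set of words whose signature lies in $H$ or has fewer than $\delta m/2$ ones. By Chernoff's inequality, every word $x$ satisfies
$$\P(x\in B\mid\mathcal G)\leq2\P(x\in B)\leq2(\tau+e^{-\delta m/8})\leq2(\tau+1/k)\leq10sm/k.$$

It remains to check that, on $\mathcal G$, the set $B$ meets every combinatorial line $w$. Each $\pi_l(w)$ is a combinatorial line in $[s]^n$, so
$$D_l:=\{a\in[s]:\pi_l(w)(a)\in A_l\}$$
is a proper subset of $[s]$. The signature of $w(i)$ is $(1_{\pi_l(i)\in D_l})_{l=1}^m$. If fewer than $\delta m/2$ of the $D_l$ are non-empty, then every $w(i)$ lies in $B$. Otherwise $D$ is a pattern, and some $w(i)$ has its signature in $H$. Hence $[k]^n\setminus B$, conditioned on $\mathcal G$, is the required random line-free set.
\end{proof}

\section{Lower bounds for the Moser problem}\label{moser-sec}

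We first finish the proof of Theorem \ref{uniform}, using the folding of the alphabet from \cite[Section 4.1]{poly}.

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $k':=\lceil k/2\rceil\geq2$. The map $i\mapsto\min(i,k+1-i)$ sends each geometric line in $[k]^n$ onto a combinatorial line in $[k']^n$. So the preimage of a line-free set is a Moser set. Taking expectations gives $c'_{n,k}\geq\delta_{n,k'}k^n$, and the theorem follows from \eqref{delta}.
\end{proof}

The rest of this section proves Theorem \ref{exact}.

\subsection{A decomposition theorem}

Let $\Lambda$ be a set of size $k$. A \emph{partial tuple} is a map $\phi:I\to\Lambda$ with $I\subset[j]$, and its \emph{size} is $|I|$. We need the following special case of Keevash's results.

\begin{theorem}[Keevash]\label{design}
Let $j\geq2$ and $K\geq1$, and let $k$ be sufficiently large in terms of $j$ and $K$. Let $\Phi$ be a non-empty family of partial tuples that is closed under restriction. Suppose that for every $\phi\in\Phi$, with domain $I$ say:
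\begin{itemize}
\item[(i)] for each $i\notin I$, all but at most $K$ of the extensions of $\phi$ to $I\cup\{i\}$ lie in $\Phi$;
\item[(ii)] the number of extensions of $\phi$ to $[j]\setminus\{i\}$ that lie in $\Phi$ is the same for all $i\notin I$.
\end{itemize}
Then there is a set $P\subset\Phi$ of tuples of size $j$ such that every member of $\Phi$ of size $j-1$ has exactly one extension in $P$.
\end{theorem}

This is the uncoloured, fully partite case of \cite[Theorem 7.4]{keevash3}, which rests on the main theorem of \cite{keevash2}. We apply it to decompose the $j$-partite $(j-1)$-graph formed by the members of $\Phi$ of size $j-1$ into cliques lying in the complex $\Phi$. That theorem has three hypotheses. \emph{Divisibility} in the fully partite case is the balance condition (ii). \emph{Extendability} holds because, by (i), any rooted partite complex of bounded size can be embedded in $\Phi$ one vertex at a time, with $k-O_{j,K}(1)$ choices at each step. \emph{Regularity} holds because placing weight $1/k$ on each member of size $j$ gives each member of size $j-1$ a total weight in $[1-K/k,1]$. (For $j=2$ the statement also follows from Hall's theorem.)

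\subsection{Central subspaces}

Replace $[k]$ by its translate $\Lambda:=[k]-\frac{k+1}2$, which is symmetric about $0$. A geometric line now has the form $\{a+t\sigma:t\in\Lambda\}$, where $\sigma\in\{0,\pm1\}^n$ is non-zero and $a$ vanishes on the support of $\sigma$.

A \emph{frame} is a sequence $(\sigma_1,\ldots,\sigma_j)$ of $j\geq1$ non-zero vectors in $\{0,\pm1\}^n$ with disjoint supports. If $k$ is even, we require the supports to cover $[n]$. There are at most $N:=(2n+1)^n$ frames of each length. A frame spans the \emph{central subspace}
$$V=\{t_1\sigma_1+\cdots+t_j\sigma_j:t_1,\ldots,t_j\in\Lambda\}\subset\Lambda^n$$
of dimension $j$. Reordering the $\sigma_i$ or changing their signs gives the same subspace. An \emph{axis line} of $V$ is obtained by varying one coefficient $t_i$ and fixing the rest, so it corresponds to a partial tuple of size $j-1$.

Every axis line is a geometric line. Conversely, a geometric line with direction $\sigma$ is an axis line for the frame consisting of $\sigma$ and the basis vectors outside its support.

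Call a partial tuple \emph{generic} if its entries have distinct non-zero absolute values. This defines generic points and generic axis lines of $V$. Every non-zero $x\in\Lambda^n$ is generic in exactly one central subspace, whose frame is read off from the level sets of $|x|$ and the signs of $x$. A non-generic axis line of $V$ is an axis line of a central subspace of smaller dimension, as one sees by dropping or merging frame vectors.

\begin{lemma}\label{through}
Let $x=\sum_it_i\sigma_i$ be a generic point of $V$, and let $L$ be a geometric line through $x$ that is not an axis line of $V$. Then $L\cap V=\{x\}$, and each point of $L$ has all of $|t_1|,\ldots,|t_j|$ among the absolute values of its letters.
\end{lemma}

\begin{proof}
Let $\sigma$ be the direction of $L$, with support $W$. Then $|x|$ is constant on $W$. If $W$ contained the support of some $\sigma_i$, genericity would force $\sigma=\pm\sigma_i$, and $L$ would be an axis line. So the support of each $\sigma_i$ contains a position outside $W$. All points of $L$ agree with $x$ in these positions, which gives both claims.
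\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $k$ be large in terms of $n$. We treat the central subspaces one at a time, in order of non-decreasing dimension. Starting from $B=\emptyset$, we maintain a set $B\subset\Lambda^n$ such that:
\begin{itemize}
\item[(a)] no geometric line contains two points of $B$;
\item[(b)] every axis line of every treated subspace meets $B$;
\item[(c)] every point of $B$ is generic in a treated subspace.
\end{itemize}
At the end, $B$ meets every geometric line exactly once. It then has $k^{n-1}$ points and its complement is a Moser set, which with \eqref{trivial} proves the theorem.

Let $V$ be the next subspace and $j$ its dimension, and identify $V$ with $\Lambda^j$ through a frame. Call an axis line of $V$ \emph{open} if it misses $B$. All subspaces of smaller dimension have been treated, so by (b) every open line is generic.

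Call a generic partial tuple $(t_i)_{i\in I}$ \emph{used} if, for some $y\in B$, the non-zero absolute values of the letters of $y$ are exactly the $|t_i|$. In that case $y=\sum_{i\in I}t_i\rho_i$ for some frame $(\rho_i)_{i\in I}$. If we fix this frame and all but one of the $t_i$, the resulting points form a geometric line. So (a) implies:
\begin{itemize}
\item[($*$)] once all entries but one of a partial tuple are fixed, at most $N$ values of the last entry make it used.
\end{itemize}
By (c), $B$ contains no generic point of $V$. So if a generic axis line contains a point of $B$, the varying coefficient of that point is zero or is plus or minus one of the fixed coefficients. Hence the tuple of a generic axis line that is not open is used.

We shall find a set $P$ of generic unused points of $V$ such that every axis line through a point of $P$ is open, and every open line contains exactly one point of $P$. If $j=1$, then $V$ is a single line, and it is open because $0\notin B$. By ($*$) it contains a generic unused point, and we let $P$ consist of this point.

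Suppose that $j\geq2$. Let $\Phi$ consist of
\begin{itemize}
\item all generic partial tuples of size at most $j-2$;
\item the tuples of the open lines;
\item the generic unused points of $V$ whose $j$ axis lines are all open.
\end{itemize}
This family is closed under restriction. When we extend a member of $\Phi$ by one entry, at most $2n$ values destroy genericity. By ($*$), at most $nN$ further values create a tuple of size $j-1$ whose line is not open, and at most $N$ create a used point. Thus condition (i) of Theorem \ref{design} holds with $K=2n+(n+1)N$.

For condition (ii), let $\phi\in\Phi$ have domain $I$, and let $V_\phi$ be the set of points of $V$ extending $\phi$. For each $i\notin I$, the set $V_\phi$ is partitioned into $k^{j-1-|I|}$ axis lines in direction $i$. By (a), exactly
$$k^{j-1-|I|}-|B\cap V_\phi|$$
of them are open, and this number does not depend on $i$. Theorem \ref{design} now supplies $P$.

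Replace $B$ by $B\cup P$. Properties (b) and (c) clearly hold with $V$ treated. To check (a), suppose that a geometric line $L$ contains $x\in P$ and another point $y\in B\cup P$. By the choice of $P$, the line $L$ is not an axis line of $V$. By Lemma \ref{through} we have $y\notin V$, so $y$ lies in the old set $B$. The same lemma shows that all $j$ non-zero absolute values occurring in $x$ occur in $y$. By (c), $y$ has at most $j$ distinct non-zero absolute values. Hence $x$ is used, a contradiction.
\end{proof}

\section{Upper bounds}\label{upper-sec}

It remains to show that \eqref{trivial} is strict when $k$ is small compared with $n$.

\begin{proof}[Proof of Proposition \ref{range}]
We treat the two kinds of line together. Suppose that a set $B$ of size $k^{n-1}$ meets every line. Then for each $z\in[k]^{n-1}$ there is exactly one letter $b(z)$ with $(b(z),z)\in B$.

Let $L$ be a line in $[k]^{n-1}$. For each $i\in[k]$ the line $\{i\}\times L$ meets $B$, so $b$ maps $L$ onto $[k]$ and is therefore injective on $L$. Consequently, a set of words in $[k]^{n-1}$ any two of which lie on a common line has at most $k$ elements.

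Any two of the $n$ words $1^i2^{n-1-i}$, $0\leq i\leq n-1$, lie on a combinatorial line. Any two of the $2^{n-1}$ words in $\{1,k\}^{n-1}$ lie on a geometric line. This gives the two necessary conditions.

Now let $k$ be prime. If $k\geq n$, the set $\{x:\sum_ix_i\equiv0\bmod k\}$ meets every combinatorial line with fewer than $k$ wildcards. The only other possible line is the diagonal when $n=k$, and this lies inside the set. If $k\geq2^n$, the set $\{x:\sum_i2^{i-1}x_i\equiv0\bmod k\}$ meets every geometric line, because $0<|\sum_i2^{i-1}\sigma_i|<k$ for all non-zero $\sigma\in\{0,\pm1\}^n$. Both sets have $k^{n-1}$ elements.
\end{proof}

\begin{thebibliography}{10}

\bibitem{acfn} A. Ada, A. Chattopadhyay, O. Fawzi, P. Nguyen, \emph{The NOF multiparty communication complexity of composed functions}, Comput. Complexity \textbf{24} (2015), 645--694.

\bibitem{behrend} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

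\bibitem{et} P. Erd\H{o}s, P. Tur\'an, \emph{On some sequences of integers}, J. London Math. Soc. \textbf{11} (1936), 261--264.

\bibitem{fh} J. Fox, Z. Hunter, \emph{Three-color van der Waerden numbers grow super-exponentially}, {\tt arXiv:2606.02541}.

\bibitem{fk} H. Furstenberg, Y. Katznelson, \emph{A density version of the Hales-Jewett theorem}, J. Anal. Math. \textbf{57} (1991), 64--119.

\bibitem{grolmusz} V. Grolmusz, \emph{The BNS lower bound for multi-party protocols is nearly optimal}, Inform. and Comput. \textbf{112} (1994), 51--54.

\bibitem{hpsss} L. Hambardzumyan, T. Pitassi, S. Sherif, M. Shirley, A. Shraibman, \emph{An improved protocol for ExactlyN with more than 3 players}, {\tt arXiv:2309.06554}.

\bibitem{keevash2} P. Keevash, \emph{The existence of designs II}, {\tt arXiv:1802.05900}.

\bibitem{keevash3} P. Keevash, \emph{Coloured and directed designs}, {\tt arXiv:1807.05770}.

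\bibitem{ls} N. Linial, A. Shraibman, \emph{Larger corner-free sets from better NOF Exactly-$N$ protocols}, {\tt arXiv:2102.00421}.

\bibitem{poly} D.H.J. Polymath, \emph{Density Hales-Jewett and Moser numbers}, {\tt arXiv:1002.0374}.

\bibitem{rankin} R. A. Rankin, \emph{Sets of integers containing not more than a given number of terms in arithmetical progression}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{65} (1960/1961), 332--344.

\end{thebibliography}
\end{document}
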